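# A Tight Trade-off Between Query Frequency and Congestion Potential for Arbitrary Moving Entities

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that $n$ entities move unpredictably, each subject to its own speed bound, and that we learn the location of an entity only by querying it. Between queries the entity lies in a growing uncertainty region. We wish to keep some measure of the congestion of these regions low at all times, while spacing queries as widely as possible. Existing schemes compete with clairvoyant schemes for particular measures, in Euclidean space of fixed dimension. For ply and chromatic number they also need comparable speeds.

We remove all three restrictions. Suppose that a clairvoyant scheme keeps a monotone subadditive measure at most $x$. For every sufficiently large $C$, a deterministic online scheme with $C$ times the peak query frequency keeps the measure $O(x(1+\log n/\log C))$ at all times. This holds in every metric space, for arbitrary speeds and extents. In particular, a constant factor in frequency suffices for a logarithmic factor in congestion.

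This trade-off is optimal for every such $C$, even for randomized schemes. For the ply of points on a line it is optimal whenever $C\ge\log n$. In contrast, if only the total number of queries is counted, ply can be maintained with no loss in congestion and with a competitive factor independent of $n$.

## 1 Introduction

A system that tracks moving objects can usually look at only a few of them at a time. Picture a controller responsible for pedestrians, delivery robots and aircraft. Their speed limits differ by orders of magnitude, as do their safety margins. The controller polls them over a single channel, so there is a hard limit on how closely one query can follow another. It wants to be able to rule out, at every moment, that too many objects are in the same place. Can it do nearly as well as a controller that knows the future?

This question has been studied by Evans, Kirkpatrick, Löffler and Staals [8, 9], by Busto, Evans and Kirkpatrick [5], and by Evans and Kirkpatrick [6, 7]. Their continuous schemes set the query rate of an entity from the distance to its near neighbours, and are analysed by packing arguments. This ties them to particular measures, to low dimension and, for ply, to comparable speeds. We answer the question without these assumptions.

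### 1.1 The Query Model

We follow the notation of [6] where possible. A set $\mathcal E=\{e_1,\dots,e_n\}$ of entities moves in a metric space $(M,d)$. Entity $e_i$ has a known *extent* $\rho_i\ge0$, a known *speed bound* $v_i>0$, and an unknown trajectory $\zeta_i$ with $d(\zeta_i(t),\zeta_i(t'))\le v_i|t-t'|$. The *speed ratio* is $V=\max_i v_i/\min_i v_i$. A *point entity* has extent $0$.

A query to $e_i$ at time $p$ returns $\zeta_i(p)$. For $t\ge p$, let $u_i(p,t)$ be the closed ball with centre $\zeta_i(p)$ and radius $\rho_i+v_i(t-p)$. Put $u_i(-\infty,t)=M$.

A *scheme* makes queries from time $0$ on, finitely many in any bounded interval. Its *granularity* is the infimum of the times between consecutive queries. Let $p_i(t)$ be the time of its last query to $e_i$ at or before $t$, or $-\infty$ if there is none. The *uncertainty region* of $e_i$ at time $t$ is $u_i(p_i(t),t)$. An *online* scheme knows only the answers to its own queries, while a *clairvoyant* scheme knows all trajectories. Both must query in order to shrink a region.

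A *configuration* assigns regions to the entities of some subset of $\mathcal E$. A *measure* $f$ maps configurations to $[0,\infty]$, with $f(\emptyset)=0$. It is

- *monotone* if deleting an entity or shrinking a region never increases it, and
- *subadditive* if $f(U\cup U')\le f(U)+f(U')$ for configurations $U,U'$ on disjoint sets of entities.

Two examples with both properties are *ply*, the largest number of regions with a common point, and *thickness*, the chromatic number of the intersection graph of the regions. Section 6.1 gives others. A configuration $U$ is *$x$-safe* if $f(U)\le x$.

Nothing is known at time $0$, so guarantees begin after a given *lead time* $\tau>0$. An *$(x,\gamma)$-benchmark* is a scheme, possibly clairvoyant, that has granularity at least $\gamma$ and whose configuration is $x$-safe at all times $t\ge\tau$. Our schemes are given $x$ but not $\gamma$.

We compare their granularity with $\min\{\gamma,\tau/n\}$. The second term is the unavoidable cost of starting up. For ply or thickness with $n\ge 2x+2$, a benchmark must query $n-x$ entities by time $\tau$, so this minimum is at least $\gamma/2$.

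### 1.2 Related Work

Kahan [11] introduced the competitive analysis of queries to data in motion. For uncertain data that do not move, Bruce et al. [4] formulated the *witness* method: repeatedly query a small set that every solution must intersect.

Evans et al. [9] minimize ply at one target time, using the same frequency as the benchmark. In that setting, $k$ classes of speeds cost a factor $\Theta(k)$ in ply [8]. Busto et al. [5] treat all times simultaneously, for a common speed bound in $\mathbb R^d$.

Evans and Kirkpatrick [6, 7] fix the congestion and minimize the frequency. For equal balls with a common speed bound in $\mathbb R^d$, they keep the degree of the intersection graph at most $x+\Delta$. They are $O(\frac{x+\Delta}{1+\Delta})$-competitive against schemes with ply at most $x$, where the hidden constant is exponential in $d$. They point out in [6] that, once speeds differ widely, their guarantee holds only against schemes that also bound the degree. This leaves ply and thickness unresolved.

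Evans and Tabatabaee [10] minimize the uncertainty of various centres. For the 1-centre on a line they prove that a factor $\Omega(n)$ is lost even with a constant factor more queries. So a general theorem needs some hypothesis on the measure.

Several of our ingredients are borrowed. Dyadic buckets come from [5, 6], and rounds that set entities aside come from the fixed-target schemes of [9, 6]. Granting the online scheme a higher frequency is resource augmentation [12]. Splitting a set into logarithmically many manageable parts recalls the method of Bentley and Saxe [3]. Our lower bounds build up congestion level by level, as in online load balancing [1] and in the bound for speed classes [8].

### 1.3 Our Results

Our main result (Theorem 9) applies to every monotone measure and every $C\ge 2^{30}$. If an $(x,\gamma)$-benchmark exists, an online scheme with granularity $\min\{\gamma,\tau/n\}/C$ keeps its configuration a union of at most
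$$2+8\log_C n$$
$x$-safe configurations at all times. A subadditive measure is therefore exceeded by at most this factor. The bound does not depend on the space, the speeds, the extents or the measure.

Theorem 10 shows that the bound is tight up to a constant factor for every such $C$, already for ply. For point entities on a line it gives the nearly matching lower bound $\Omega(\log n/\log(C\log n))$. Thus the constant-factor guarantees of [5, 6] cannot be extended to arbitrary speeds, even with polylogarithmically higher frequency.

We begin with two easier settings. If only the total number of queries matters, ply $x+\Delta$ can be maintained with competitive factor $\frac{x+\Delta+1}{\Delta+1}$, whatever the space, speeds and extents (Theorem 3). For point entities with speed ratio $V$, the factor $\log_C n$ can be replaced by $\log_C V$ (Theorem 4). For $V=1$ this is a constant-factor guarantee in every metric space.

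Together these results separate the two notions of frequency considered in [6]. Allow the online scheme ply $\alpha x$, for a constant $\alpha\ge3$. Then the competitive factor for total queries is less than $2$, while the best factor for granularity is $n^{\Theta(1/\alpha)}$.

## 2 Preliminaries

By the triangle inequality and the speed bound,
$$u_i(p,t)\subseteq u_i(q,t')\quad\text{whenever}\quad |p-q|+(t-p)\le t'-q. \tag{1}$$
In particular the inclusion holds whenever $q\le p\le t\le t'$, including $q=-\infty$.

**Lemma 1.** *Let $f$ be monotone, let $A\subseteq\mathcal E$, and let $p_i\le t$ for each $e_i\in A$. The configuration $(u_i(p_i,t))_{e_i\in A}$ is $x$-safe in each of the following cases.*

*(a) Some scheme is $x$-safe at time $t$ and, for each $e_i\in A$, does not query $e_i$ during $(p_i,t]$.*

*(b) An $(x,\gamma)$-benchmark exists, $t\ge\tau$, and $p_i\ge t-\gamma/3$ for each $e_i\in A$.*

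*Proof.* In case (a), by (1), each region lies inside that scheme's region for the same entity.

In case (b), if the benchmark makes no query in $(t-\gamma/3,t]$, apply (a). Otherwise let $q$ be the time of such a query, and put $t'=q+2\gamma/3\ge t$. This is the benchmark's only query in $(t-\gamma/3,t']$. If it goes to $e_i$ and $p_i<q$, then $|p_i-q|+(t-p_i)\le2\gamma/3=t'-q$. In every other case, the benchmark's last query to $e_i$ by time $t'$ is no later than $p_i$. So by (1) each region lies inside the benchmark's region at time $t'$. ∎

A *bucket* is an interval $[j2^k,(j+1)2^k)$ with $j,k\in\mathbb Z$. Two buckets are nested or disjoint. A *request* asks that a given entity be queried within a given bucket, and is issued no later than the start of that bucket. The *load* of a bucket $J$ is the number of requests whose buckets are contained in $J$.

The next lemma turns load bounds into granularity bounds. It is a simple discrete relative of online scheduling for minimum peak speed [2].

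**Lemma 2.** *Suppose that finitely many requests are issued by any given time. There is an online rule that serves each request in the interior of its bucket. If every bucket $J$ has load at most $\Lambda|J|$, the resulting granularity is at least $1/(4\Lambda)$. The rule does not need to know $\Lambda$.*

*Proof.* For $r\in\mathbb Z$, the *slots* of *lane* $r$ are the odd multiples of $2^{-r-1}$. Different lanes have different slots. A bucket $J$ with $|J|\ge2^{-r}$ contains exactly $2^r|J|$ slots of lane $r$, all in its interior.

Put each new request into the lowest lane $r$ in which, after its insertion, every bucket $J$ has load at most $2^r|J|$ from that lane. In each slot, the lane serves one of its unserved requests whose bucket contains the slot, choosing a shortest such bucket.

Suppose that a request with bucket $J$ in lane $r$ is never served. Then all $2^r|J|$ slots in $J$ served other requests with buckets inside $J$. This contradicts the lane's load bound.

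Lane $r^*=\lceil\log_2\Lambda\rceil$ never refuses a request, so no higher lane is used. Queries therefore occur at distinct multiples of $2^{-r^*-1}>1/(4\Lambda)$. ∎

In Sections 4 and 5 all requests are served by this rule, and time is scaled so that $\tau=1$.

## 3 Continuous Query Optimization: Total Queries

In this section the measure is ply, and simultaneous queries are allowed. Fix integers $x\ge1$ and $\Delta\ge0$. Call a set of $x+\Delta+1$ entities *due* at time $t$ if, without further queries, their regions would have a common point at every time $t'>t$.

The scheme Witness$[x+\Delta]$ adapts the witness method [4] to continuous time. From time $\tau$ on, as soon as a set is due, it queries every member of that set, and it repeats this until no set is due.

**Theorem 3.** *Suppose that some scheme keeps ply at most $x$ from time $\tau$ on. Then Witness$[x+\Delta]$ keeps ply at most $x+\Delta$ from time $\tau$ on. Moreover, let $T=[t_1,t_2)$ with $t_1\ge\tau$, and let $\mathbb S$ be any scheme that has ply at most $x$ throughout $T$ and makes $Q$ queries in $T$. Then Witness$[x+\Delta]$ makes at most $\frac{x+\Delta+1}{\Delta+1}(Q+n)$ queries in $T$.*

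*Proof.* A set of $x+\Delta+1$ regions with a common point is due. This gives the bound on ply.

Suppose that a due set $W$ is queried at time $t\in T$. Let $p_i$ be the time of our previous query to $e_i\in W$. Choose $t'>t$ in $T$ so that $\mathbb S$ makes no query in $(t,t']$. The regions $u_i(p_i,t')$ of $W$ have a common point. By Lemma 1(a), $\mathbb S$ has therefore queried at least $\Delta+1$ entities $e_i\in W$ during $(p_i,t]$. For each of them, charge the last such query.

After $W$ is queried we have $p_i=t$, so no query of $\mathbb S$ is charged twice. A charged query either lies in $T$ or is the last query to its entity before $T$. So at most $(Q+n)/(\Delta+1)$ sets are queried in $T$. In particular, our scheme makes finitely many queries in any bounded interval. ∎

This scheme may concentrate a large number of queries in a very short time. The rest of the paper is about avoiding such bursts.

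## 4 Continuous Query Optimization: Bounded Speed Ratio

In this section the entities are points and the measure is ply. Fix an integer $b\ge2$. Split the entities into at most $1+\log_bV$ classes, each with speed bounds in some range $[v/b,v]$. The classes are treated separately.

A *window* is a bucket $I=[t,t+s)$ with $t\ge1$ and $s\le1$. Its *children* are its two halves. Each window has a set $A(I)$ of entities, which is the whole class if $s=1$.

For each $e_i\in A(I)$, the scheme requests a query in the bucket $R(I)=[t-s,t-s/2)$. Let $z_i$ be the answer. At the end of $R(I)$ it forms
$$S(I)=\{e_i\in A(I): d(z_i,z_j)\le4vs\text{ for at least }4x\text{ entities }e_j\in A(I)\}.$$
It sets $A(I')=S(I)$ for both children $I'$. This is in time for their requests.

**Theorem 4.** *If an $(x,\gamma)$-benchmark exists, this scheme keeps ply below $4x(1+\log_bV)$ from time $\tau$ on, and has granularity $\Omega(\min\{\gamma/b^2,\tau/n\})$. The hidden constant is absolute.*

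*Proof.* We first bound $|S(I)|$. Fix a class and a window $I=[t,t+s)$, and put $h=12bs$. Since $d(z_i,\zeta_i(t))\le vs$, each member of $S(I)$ has at least $4x$ members of the class within distance $6vs$ at time $t$.

Choose as *centres* a maximal subset of $S(I)$ whose positions at time $t$ are pairwise more than $12vs$ apart. Assign each member of the class that is within $12vs$ of some centre to a nearest centre. The resulting clusters are disjoint, cover $S(I)$, and have at least $4x$ members each.

Let $y$ be the position of a centre at time $t$, and let $e_j$ be in its cluster. Then $d(\zeta_j(t),y)\le v_jh$ and $d(\zeta_j(t+2h),y)\le3v_jh$. If the benchmark does not query $e_j$ in $(t,t+h]$, its region for $e_j$ contains $y$ at time $t+h$. If it does not query $e_j$ in $(t+2h,t+5h]$, that region contains $y$ at time $t+5h$. Hence all but $2x$ members of the cluster, and so at least half of them, are queried in both intervals.

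A *gap* is the interval between two consecutive benchmark queries to the same entity. An entity queried in both intervals has gaps of total length more than $h$ inside $(t,t+5h]$. Therefore
$$|S(I)|\le 2\sum_{g\subseteq(t,t+5h]}\frac{|g|}{h}, \tag{2}$$
where $g$ ranges over the gaps of the class. In particular, $S(I)$ is empty once $5h<\gamma$.

*Ply.* Fix a time $t'\ge1$ and a point. Let $Y$ be the set of members of the class whose regions contain that point at time $t'$, and suppose that $Y\neq\emptyset$. Let $I$ be the longest window containing $t'$ with $Y\not\subseteq S(I)$. Then $Y\subseteq A(I)$. Throughout $I$, the region of each $e_j\in A(I)$ lies within $2vs$ of $z_j$. So the points $z_j$, for $e_j\in Y$, are pairwise within $4vs$. As some member of $Y$ is not in $S(I)$, we get $|Y|<4x$. Now sum over the classes.

*Granularity.* A gap $g$ appears in (2) for at most $5h/s=60b$ windows of each length, and only when $h\ge|g|/5$. The values of $h$ form a geometric sequence with ratio $2$. So the terms $|g|/h$ contributed by $g$ sum to at most $600b$ over all windows.

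Fix a bucket $J$. Windows of length $1$ contribute at most $2n|J|$ to its load. Any other window $I'$ with $R(I')\subseteq J$ has a parent $[t,t+s)$ with $s\le4|J|$, where $t$ lies between $0$ and $3|J|$ after the start of $J$. The gaps in (2) for these parents all lie in one interval of length $243b|J|$. That interval contains at most $243b|J|/\gamma$ gaps, counting all classes. Each parent has two children, so the load of $J$ is at most
$$2n|J|+2\cdot2\cdot600b\cdot243b|J|/\gamma .$$
Apply Lemma 2. ∎

## 5 Continuous Query Optimization: General Entities and Measures

Now let $f$ be any monotone measure, with no restriction on speeds or extents. There are no distances to guide us, so we use Lemma 1(a) instead. After a set has been freshly queried, it stays safe for time $s$ once we remove the $O(s/\gamma)$ entities that the benchmark queries at about that time. We can therefore set a safe part aside and recurse on the remainder at a shorter time scale.

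Querying afresh at every scale would lose a factor $\log n$ in frequency. So we query a set only when its stale regions do not admit such a removal. In that case the benchmark has more recent information about many of its members, and its queries can pay for ours. The main work is to show that this payment holds in every bucket, and not only in the long run.

### 5.1 The Cascade Scheme

Fix a power of two $B\ge32$. Each *block* $[k,k+1)$, for $k=1,2,\dots$, is handled by its own copy of the procedure below. The *windows* of a block are the block itself and, recursively, the $B$ equal *children* of each window. For a window $I=[t,t+s)$, define
$$a_I=t-s,\qquad R(I)=[a_I,\ a_I+s/B^2).$$
Then $R(I)$ is a bucket. It ends before $I$ begins, and before $a_{I'}$ for every child $I'$.

Each window has a set $A(I)$ of *active* entities. For the block itself, $A(I)=\mathcal E$. The procedure keeps a variable $\lambda$, initially the least power of $B$ that is at least $n$. When window $I$ is processed, the current value of $\lambda$ becomes its *label* $\lambda_I$, and we put $c_I=\lambda_I|I|/B$.

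Call $S\subseteq A(I)$ *valid* if the regions $u_i(p_i,t+s)$ of the entities in $A(I)\setminus S$ form an $x$-safe configuration. Here $p_i$ is the time of our most recent query to $e_i$. The subroutine Split$(I)$ behaves as follows.

- If $|A(I)|\le c_I$, it returns $A(I)$.
- Otherwise it either returns a valid set of size at most $c_I$ or fails. It may fail only if there is no valid set of size at most $c_I/2$.

Exhaustive search implements Split. The slack of $2$ is used in Section 6.2.

Requests are subject to a *budget*. For each label value $\lambda$ and each bucket $J$, the windows of the block with label $\lambda$ may together contribute at most $2B^2\lambda|J|$ to the load of $J$.

> **Cascade$[x]$.** For each window $I$ with $A(I)\ne\emptyset$, starting at time $a_I$:
>
> 1. Set $\lambda_I\leftarrow\lambda$.
> 2. Call Split$(I)$. If it returns a set $S$, go to step 5.
> 3. If the budget allows it, request a query within $R(I)$ to every entity of $A(I)$, and call Split$(I)$ again at the end of $R(I)$. If this call returns a set $S$, go to step 5.
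> 4. Set $\lambda\leftarrow\max\{\lambda,B\lambda_I\}$ and $S\leftarrow A(I)$.
> 5. *Retire* $A(I)\setminus S$ for the duration of $I$. Set $A(I')\leftarrow S$ for each child $I'$.

Windows that are to be processed at the same instant are taken in any order.

**Lemma 5.** *Every processed window satisfies $|A(I)|\le\lambda_I|I|$.*

*Proof.* This holds for the block. Let $I'$ be a child of $I$. If a call of Split$(I)$ succeeded, then $|A(I')|\le c_I=\lambda_I|I'|\le\lambda_{I'}|I'|$. Otherwise step 4 gives $\lambda_{I'}\ge B\lambda_I$, so $|A(I')|\le\lambda_I|I|\le\lambda_{I'}|I'|$. ∎

**Lemma 6.** *If $\lambda$ stays bounded, then at every time in the block, $\mathcal E$ is partitioned into at most $\lceil\log_Bn\rceil+1$ sets whose configurations are $x$-safe.*

*Proof.* Consider the chain of windows containing the given time. By Lemma 5 their active sets eventually become empty, so the retired sets partition $\mathcal E$. Each retired set is $x$-safe at that time, by validity and (1).

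A window retires a non-empty set only if $|A(I)|>c_I\ge|S|$. So the values $c_I$ of such windows strictly decrease along the chain. Each is a power of $B$ that is less than $n$ and, by Lemma 5, at least $1/B$. There are $\lceil\log_Bn\rceil+1$ such powers. ∎

### 5.2 Bounding the Query Frequency

Suppose that an $(x,\gamma)$-benchmark exists. Fix a block and a label value $\lambda\ge B^2/\gamma$. We show that no window with this label reaches step 4. An $(x,\gamma)$-benchmark is also a benchmark for any smaller $\gamma$, so in this subsection we may assume that $\gamma=B^2/\lambda$.

A processed window with label $\lambda$ is *large* if $|I|\ge\gamma$, and *small* otherwise. A small window has $\lambda|I|\in\{1,B\}$, so small windows have only two possible lengths. For a large window $I=[t,t+s)$, the number of benchmark queries in $[a_I,t+s]$ is at most
$$2s/\gamma+1\le3s/\gamma=3c_I/B. \tag{3}$$

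**Lemma 7.** *For a window with label $\lambda$, the call of Split in step 3 does not fail.*

*Proof.* Let $I=[t,t+s)$. At the time of the call, every member of $A(I)$ has been queried since $a_I$. If $I$ is large, the members that the benchmark queries in $[a_I,t+s]$ form a valid set, by Lemma 1(a). By (3) this set has size at most $c_I/2$. If $I$ is small, then $2s\le2\gamma/B\le\gamma/3$, and the empty set is valid by Lemma 1(b). ∎

**Lemma 8.** *The budget never refuses a window with label $\lambda$.*

*Proof.* Consider a window with label $\lambda$ as it enters step 3. Let $\mathcal W$ consist of this window and all windows of the block with label $\lambda$ that have already issued requests. Every member of $\mathcal W$ failed in step 2. We must show, for every bucket $J$, that
$$\sum_{I\in\mathcal W,\ R(I)\subseteq J}|A(I)|\le2B^2\lambda|J|. \tag{4}$$

*Few entities are active near a bucket.* For every bucket $H$,
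$$\Big|\bigcup\{A(I): I\in\mathcal W,\ |I|\le|H|,\ a_I\in H\}\Big|\le2\lambda|H|. \tag{5}$$
Indeed, these windows lie in the interval of length $2|H|$ that starts where $H$ starts. The maximal ones among them are disjoint, and their active sets contain the active sets of the others. Now (5) follows from Lemma 5.

*Each large window charges many benchmark queries.* Let $I=[t,t+s)\in\mathcal W$ be large. By Lemma 1(a), the entities $e_i\in A(I)$ that the benchmark queries during $(p_i(a_I),t+s]$ form a valid set in step 2. As that step failed, there are more than $c_I/2$ of them. Discard two kinds of entities from this set.

- Those that the benchmark queries during $(a_I,t+s]$. By (3) there are at most $3c_I/B$.
- Those in $A(I')$ for some $I'\in\mathcal W$ with $|I'|\le|R(I)|$ and $a_{I'}\in R(I)$. By (5) there are at most $2\lambda|R(I)|=2c_I/B$.

Since $B\ge32$, at least $c_I/4\ge|A(I)|/(4B)$ entities remain. For each remaining $e_i$, window $I$ *charges* the last benchmark query to $e_i$ in $(p_i(a_I),a_I]$.

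*No query is charged more than twice.* Suppose that distinct windows $I$ and $I'$ both charge a query to $e_i$ made at time $q$. We claim that $R(I)$ and $R(I')$ intersect. This is clear if $a_I=a_{I'}$. If, say, $a_I<a_{I'}$, then $I$ has issued its requests, so we query $e_i$ inside $R(I)$, after time $q$. But $p_i(a_{I'})<q$. Hence $a_{I'}$ precedes the end of $R(I)$, which proves the claim.

The two buckets are therefore nested, and they are distinct. Name the windows so that $R(I')\subsetneq R(I)$. Then $a_{I'}\in R(I)$. If $|I'|\le|I|/B^2$, window $I$ would have discarded $e_i$. So $|I'|=|I|/B$. No three windows can have lengths that differ pairwise by a factor of exactly $B$.

*Summing up.* Split the windows in (4) into three kinds.

First take the large windows with $|I|\le|J|$. If there are any, then $|J|\ge\gamma$, so $J$ contains at most $2|J|/\gamma\le\lambda|J|$ benchmark queries. A query charged by such a window either lies in $J$ or is the last benchmark query to its entity before $J$. By (5), at most $2\lambda|J|$ charged queries are of the second sort. These windows therefore contribute at most
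$$4B\cdot2\cdot3\lambda|J|=24B\lambda|J|.$$

Next take the small windows with $|I|\le|J|$. For each of the two lengths there are at most $|J|/|I|$ of them. By Lemma 5 they contribute at most $2\lambda|J|$.

Finally take the windows with $|I|>|J|$. They satisfy $|I|\le B^2|J|$, so they have at most two lengths, and there is at most one window of each length. They contribute at most $(B^2+B)\lambda|J|$.

The total is at most $(B^2+25B+2)\lambda|J|\le2B^2\lambda|J|$. ∎

These lemmas give the main theorem.

**Theorem 9.** *Let $f$ be any monotone measure, for entities with arbitrary speeds and extents in any metric space, and let $C\ge2^{30}$. There is a deterministic online scheme with the following properties whenever an $(x,\gamma)$-benchmark exists.*

*(i) Its granularity is at least $\min\{\gamma,\tau/n\}/C$.*

*(ii) At every time $t\ge\tau$, the entities can be partitioned into at most $2+8\log_Cn$ sets whose configurations are $x$-safe.*

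*In particular, if $f$ is subadditive, the scheme keeps $f$ at most $(2+8\log_Cn)\,x$.*

*Proof.* Run Cascade$[x]$ with the largest power of two $B$ such that $B^6\le C$. Then $B\ge32$, and $\log_2B\ge\frac16\log_2C-1\ge\frac2{15}\log_2C$.

Replace $\gamma$ by $\min\{\gamma,1/n\}$. Initially $\lambda<Bn\le B/\gamma$. By Lemmas 7 and 8, only windows with $\lambda_I<B^2/\gamma$ reach step 4. So $\lambda<B^3/\gamma$ throughout, and each block processes finitely many windows. Lemma 6 now gives (ii).

All requests have buckets of length at most $1$, and each unit bucket receives requests from at most two blocks. Summing the budget over the labels, every bucket $J$ has load at most
$$2\cdot2B^2\cdot\frac{B}{B-1}\cdot\frac{B^3}{\gamma}\,|J|\le\frac{5B^5}{\gamma}|J|.$$
By Lemma 2, the granularity is at least $\gamma/(20B^5)\ge\gamma/C$. ∎

### 5.3 Optimality

The following bounds are proved in Appendices A and B. They hold even if the online scheme knows the initial positions and the benchmark's granularity.

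**Theorem 10.** *Let the measure be ply, and let $C\ge2$ be an integer. In each case below there is a distribution over instances, with at most $n$ entities and lead time at least the number of entities. The stated bound holds, at one fixed time, for the expected ply of every randomized online scheme with granularity at least $1/C$.*

*(a) The entities are points on a line with speed ratio at most $V$, and every instance has a $(3,1)$-benchmark. The expected ply is $\Omega(\log N/\log(C\log N))$, where $N=\min\{n,V\}$.*

*(b) The entities have equal speed bounds and equal extents in a suitable metric space, and every instance has a $(1,1)$-benchmark. The expected ply is $\Omega(\log n/\log C)$.*

Part (b) matches Theorem 9 for every $C\ge2^{30}$. Part (a), together with Theorem 9 and with Theorem 4 for $b=\Theta(\sqrt C)$, gives the following.

**Corollary 11.** *Consider point entities and let $N=\min\{n,V\}$. Suppose that the online granularity may be a factor $C$ smaller than $\min\{\gamma,\tau/n\}$, where $C$ is at least $\log N$ and at least a suitable absolute constant. Then the best factor in ply that can be guaranteed is $\Theta(1+\log N/\log C)$. The upper bound holds in every metric space, and the lower bound holds on the line.*

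## 6 Discussion

### 6.1 Applications

*Collision avoidance.* With a constant factor more frequency than a clairvoyant controller, the controller of the introduction can certify at every moment that no point is covered by more than $O(x\log n)$ objects. It needs no assumption relating their speeds or sizes.

*Channel assignment.* Let the extents be broadcast ranges, and let $f$ be thickness. If a clairvoyant scheme can always assign $x$ channels with no potential interference, then Cascade needs $O(x\log n)$ channels at a constant factor higher frequency. Each retired set is coloured once for its window, with its own palette.

*Range counting.* Fix any family of subsets of $M$. Let $f$ be the maximum, over these ranges, of the number of regions that meet both the range and its complement. This measure is monotone and subadditive, and it bounds the error with which the entities in any range can be counted. Theorem 9 thus gives competitive schemes for approximate ranks on a line and approximate halfspace counts in $\mathbb R^d$.

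### 6.2 Extensions and Open Problems

**Efficient implementation.** Theorem 9 concerns queries, and a general measure may make Split intractable. For ply in $\mathbb R^d$ with $d$ fixed, Split can be run in polynomial time at the cost of a factor $2$ in ply. Minimize $\sum_i s_i$ over $s\in[0,1]^{A(I)}$, subject to
$$\sum_{i:\ y\in u_i(p_i,t+s)}(1-s_i)\le x\quad\text{for all }y\in\mathbb R^d.$$
An arrangement of balls yields polynomially many distinct constraints. If the optimum exceeds $c_I/2$, fail. Otherwise return $\{e_i:s_i\ge1/2\}$. This set has size at most $c_I$, and the remaining regions have ply at most $2x$. Section 5.2 uses only the condition under which Split may fail, so it is unaffected.

**Local competitiveness.** The variable $\lambda$ restarts in each block. The lane chosen for a request depends only on the other requests in its unit bucket. So the granularity of Cascade in $[k,k+1)$ is competitive with any scheme that is $x$-safe on $[k,k+3]$, even if that scheme is unsafe elsewhere.

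**Open problems.** For point entities and constant $C$, our bounds differ by a factor $O(\log\log N)$. We have not tried to optimize the constant $2^{30}$, and it would be interesting to know how small it can be made. Finally, our schemes are given $x$ and adapt to $\gamma$. We do not know whether, for general measures, one can instead fix the frequency and adapt to $x$ with the same trade-off.

## Appendix A. Limitations on Competitiveness: Points on a Line

We prove Theorem 10(a). In both appendices we shift the clock so that the ply is measured at time $0$. The schemes start, and the lead time expires, before any event described.

The entities form $L$ levels, and higher levels are faster and less numerous. Each level in turn moves next to a randomly chosen small part of the level below. The benchmark has time to query that part in advance, and the online scheme does not.

**Construction.** Let $L\ge1$ and $K=16CL$. For $1\le\ell\le L$ put
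$$n_\ell=K^{9(L-\ell)+1},\qquad T_\ell=n_\ell/K,\qquad D_\ell=4K^4n_\ell,$$
and put $D_{L+1}=0$. A *level-0 cell* is a unit interval. For $\ell\ge1$:

- A *level-$\ell$ site* consists of $K^6$ consecutive level-$(\ell-1)$ cells. Let $w_\ell$ be its length.
- A *level-$\ell$ cell* consists of consecutive *zones* $0,1,\dots,K^3$, each of length $K^2w_\ell$. Zone $0$ is empty, and every other zone has a level-$\ell$ site at its centre.

Take $K$ consecutive level-$L$ cells, so that there are $n_\ell$ cells of level $\ell$. Each cell of level $\ell\ge1$ has one point entity, with speed bound $w_\ell/T_\ell$.

Choose $\sigma_1,\dots,\sigma_L$ independently and uniformly from $\{1,\dots,K^3\}$. A level-$\ell$ site is *chosen* if it lies in zone $\sigma_\ell$ of its cell. A level-$\ell$ entity waits at the centre of zone $0$ until time $-D_\ell$. It then moves at full speed to the point at distance $w_\ell$ to the right of the chosen site of its cell, and stays there. The trip takes time at most $2K^5T_\ell=D_\ell/2$.

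There are at most $K^{9L}$ entities. The speed bound increases by a factor of at most $2K^{20}$ per level, so the speed ratio is at most $K^{21L}$.

**The benchmark.** Call an entity *marked* if its cell lies in a chosen site of some higher level. At most $Ln_\ell/K^3$ entities of level $\ell$ are marked.

The benchmark queries at integer times, and gives each level two residue classes modulo $2L$. In one class it cycles through all entities of the level, and in the other through the marked ones. Take the lead time to be $2L$ times the number of entities. From then on, every level-$\ell$ entity was last queried at most $2Ln_\ell\le K^2T_\ell/8$ ago. A marked one was last queried at most $2L^2n_\ell/K^3<T_\ell$ ago.

So a level-$\ell$ region has radius at most $K^2w_\ell/8$, and lies in the interior of its own cell. Hence any point is covered by at most one region of each level.

Say that level $\ell$ is *in transit* during $[-D_\ell,-D_\ell/4)$. At most one level is in transit at any time. If level $\ell$ is not in transit, each of its entities was last queried at its current resting place. Its region then lies inside zone $0$ or zone $\sigma_\ell$. If the entity is marked, the region has radius less than $w_\ell$ and meets no level-$\ell$ site.

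Suppose that a point $y$ is covered by four regions. Three of them belong to levels $\ell<j<k$ that are not in transit. As $y$ is interior to a level-$\ell$ cell, it is interior to a level-$j$ site and to a level-$k$ site. The level-$k$ region covers $y$, so the latter site is chosen. Thus the level-$j$ entity covering $y$ is marked, and its region meets no level-$j$ site. This is a contradiction, so we have a $(3,1)$-benchmark.

**The online scheme.** Pick a random nested chain of cells. Start with a uniformly random level-$L$ cell, and repeatedly pass to a uniformly random one of the $K^6$ cells that form the chosen site of the current cell. Let $y$ be the midpoint of the final level-0 cell. Let $e^{(\ell)}$ be the entity of the level-$\ell$ cell in the chain.

At time $-2T_\ell$, the entity $e^{(\ell)}$ is within $2w_\ell$ of $y$. So its region contains $y$ at time $0$ unless it is queried during $(-2T_\ell,0]$.

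Fix $j\ge\ell$, and condition on $\sigma_1,\dots,\sigma_j$ and the scheme's random bits. This determines all queries up to time $-D_{j+1}$, while $e^{(\ell)}$ is uniform over a set of $n_jK^{6(j-\ell)}$ entities. The scheme makes at most $2CT_\ell$ queries in $(-2T_\ell,-D_{\ell+1}]$, and at most $CD_j$ queries in $(-D_j,-D_{j+1}]$. So the probability that $e^{(\ell)}$ is queried during $(-2T_\ell,0]$ is at most
$$\frac{2CT_\ell}{n_\ell}+\sum_{j>\ell}\frac{CD_j}{n_jK^{6(j-\ell)}}\le\frac{2C}{K}+\frac{8C}{K^2}<\frac14 .$$

The expected ply at time $0$ is therefore at least $3L/4$. Take $L=\lfloor\log_2N/(21\log_2(16C\log_2N))\rfloor$, so that $K^{21L}\le N$. If this value is $0$, the claimed bound is trivial. ∎

For a constant $\alpha$, take instead an integer $L=\Theta(\alpha)$ with $3L/4>3\alpha$. The construction then shows that keeping ply at most $\alpha x$, for $x=3$, requires $C=n^{\Omega(1/\alpha)}$. Theorem 9 gives the corresponding upper bound $n^{O(1/\alpha)}$ for $\alpha\ge3$.

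## Appendix B. Limitations on Competitiveness: General Metric Spaces

We prove Theorem 10(b).

**Construction.** Let $K$ be the power of two in $[2^{13}C,2^{14}C)$. For $1\le\ell\le L$, level $\ell$ has $K$ *groups* of $g_\ell=K^{2(L-\ell)}$ entities each, and so has $n_\ell=Kg_\ell$ entities. There are at most $K^{2L}$ entities in all. Put $w_\ell=2^{10}g_\ell$, $P_\ell=2^{10}n_\ell$ and $P_{L+1}=0$. Every entity has speed bound $1$ and extent $\rho=P_1$.

Each level-$\ell$ entity has its own *spider*. This is a hub with one infinite ray and $K^{\ell-1}$ legs of length $P_\ell$. The *tips* of the legs are labelled by the sequences in $\{1,\dots,K\}^{\ell-1}$.

For each tuple $(e^{(1)},\dots,e^{(L)})$ with one entity from each level, add a *junction*. For each $\ell$, join it by an edge of length $\rho$ to one tip in the spider of $e^{(\ell)}$, namely the tip labelled by the group numbers of $e^{(1)},\dots,e^{(\ell-1)}$. The space $M$ consists of the points of the spiders and the junctions, with the shortest-path metric.

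Choose $\sigma_1,\dots,\sigma_L$ independently and uniformly from $\{1,\dots,K\}$. A level-$\ell$ entity is *chosen* if it is in group $\sigma_\ell$. The *target* of a level-$\ell$ entity is its tip labelled $(\sigma_1,\dots,\sigma_{\ell-1})$.

Every level-$\ell$ entity comes in along its ray at full speed, passes the hub at time $-P_\ell$, and heads for its target. It reverses at time $-w_\ell$ and leaves along the ray, again at full speed. Its distance from the target at time $t$ is $-t$ for $t\le-w_\ell$, and $t+2w_\ell$ afterwards. Its distance from any other tip is at least this value, and at least $P_\ell$.

**The benchmark.** For a power of two $w$, let $\Sigma(w)$ consist of the eight buckets of length $w/4$ that tile $[-w,w)$, together with the four quarters of each interval $[2^kw,2^{k+1}w)$, $k\ge0$.

The benchmark first queries every entity once, at unit spacing, during the lead time and before time $-P_1-1$. It then queries each level-$\ell$ entity once in every bucket of $\Sigma(w)$, where $w=w_\ell$ if the entity is chosen and $w=P_\ell$ otherwise.

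The values $w$ that occur are distinct powers of two, and each is used by at most $w/2^{10}$ entities. The family $\Sigma(w)$ has at most $12$ buckets of each length $2^kw/4$. So a bucket $J$ has load at most
$$\sum_{k\ge0}\ \sum_{w\le4|J|/2^k}\frac{12w}{2^{10}}\le\frac{192}{2^{10}}|J|<\frac{|J|}4 .$$
By Lemma 2, these queries can be made with granularity at least $1$.

Call all tips of a chosen entity *forbidden*, and call all tips of an unchosen entity except its target forbidden. A query at a time $t<-w$ finds the entity at distance at least $-t$ from its forbidden tips, and the next query comes before time $0$. A query at a time $t\ge-w$ finds it at distance at least $\max\{w,t\}$ from them, and the next query comes less than $\max\{w,t\}$ later.

So the time since the last query is always less than the distance from the reported position to any forbidden tip. It is also less than $\rho$ plus the distance from that position to the target. It follows that a region contains no point of another spider. It contains a junction only if the entity is unchosen and the junction is joined to its target.

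Suppose that the junction $(e^{(1)},\dots,e^{(L)})$ lies in the regions of both $e^{(\ell)}$ and $e^{(j)}$, where $\ell<j$. It is joined to the target of $e^{(j)}$, so $e^{(\ell)}$ is in group $\sigma_\ell$. Then $e^{(\ell)}$ is chosen, which is a contradiction. The regions are therefore pairwise disjoint, and we have a $(1,1)$-benchmark.

**The online scheme.** Pick $e^{(\ell)}$ uniformly from group $\sigma_\ell$, independently for each $\ell$, and let $y$ be the junction of this tuple. It is joined to the target of every $e^{(\ell)}$. So the region of $e^{(\ell)}$ contains $y$ at time $0$ unless $e^{(\ell)}$ is queried during $(-w_\ell,0]$.

Up to time $-P_{\ell+1}$, all trajectories are determined by $\sigma_1,\dots,\sigma_{\ell-1}$. So each query up to that time goes to $e^{(\ell)}$ with probability at most $1/n_\ell$. Each later query does so with probability at most $1/g_\ell$. The probability that $e^{(\ell)}$ is queried during $(-w_\ell,0]$ is thus at most
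$$\frac{Cw_\ell}{n_\ell}+\frac{CP_{\ell+1}}{g_\ell}\le\frac{2^{11}C}{K}\le\frac14 .$$

The expected ply at time $0$ is at least $3L/4$. Taking $L=\lfloor\log n/(2\log K)\rfloor$ completes the proof; as before, the bound is trivial if this value is $0$. ∎
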